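\documentclass[aps,amsmath,amssymb]{revtex4}
\allowdisplaybreaks[1]

\begin{document}

\title{Exact solution of the inverse problem for $D$ meson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve in closed form the dispersion relation for the $D$ meson mixing parameters $x$ and $y$
with box-diagram inputs and hadronic thresholds, which has so far been treated by fits and
truncated expansions. The solution depends on a single length $\kappa$, which specifies how
accurately the input is matched. We classify all other solutions, and prove that, for a given
threshold behavior, only this one has no structure finer than the input can resolve. We also
prove that it is the scaling limit of the inverse matrix method. For the leading-order input with
massless light quarks and bag parameter $B_D$, it obeys $\sqrt{x^2+y^2}>0.30\%\,B_D$ for every
$\kappa$, so the large enhancement over the box diagrams needs no tuning. The measured ratio
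$x/y$ selects $\kappa\approx0.65$ fm. This gives $\sqrt{x^2+y^2}=0.60\%\,B_D$, to be compared
with the measured $0.75\%$, and predicts $|q/p|-1\approx-2\times10^{-4}$,
$\phi_2^M\approx-1.3$ mrad and $\phi_2^\Gamma\approx-0.8$ mrad.
\end{abstract}

\maketitle

The size of the $D$ meson mixing remains difficult to explain in the Standard Model. The latest
LHCb combination \cite{LHCb} reads
\begin{equation}
x=(0.42^{+0.04}_{-0.05})\%,\qquad y=(0.618^{+0.017}_{-0.018})\%,
\label{data}
\end{equation}
whereas the box diagrams \cite{box} and their QCD corrections \cite{GP} give values below
$10^{-6}$, owing to the Glashow-Iliopoulos-Maiani (GIM) cancellation. Condensate contributions
narrow this gap without closing it \cite{DMP}. A moderate violation of the quark-hadron duality
would be enough to lift the cancellation \cite{BU,Jubb}, but the heavy quark expansion does not
determine its size.

The exclusive approach locates the required SU(3) breaking in hadronic phase space and decay
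amplitudes \cite{Falk1,excl}. It reaches the right order of magnitude, but cannot sum the
multi-body channels. A lattice formalism is also available \cite{lattice}, and involves a
difficult spectral reconstruction.

Li, Umeeda, Xu and Yu \cite{LUXY} proposed to treat the dispersion relation between $x$ and $y$
for a fictitious $D$ meson of mass squared $s$ \cite{Falk2} as an inverse problem. They fitted a
five-parameter ansatz to the perturbative input at large $s$, found both tiny and large solutions,
and selected one that matches the data. Li \cite{Li} then imposed the hadronic threshold of each
channel, and solved for a finite number of Laguerre coefficients. This inverse matrix method gave
$x\approx0.21\%$ and $y\approx0.52\%$ within a numerically chosen stability window. It was shown
in \cite{XYZW} that the inverse problem with exact input has at most one solution, which is
unstable. The mathematical basis of the inverse matrix method was recently described as still
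unclear \cite{ZXYW}. In particular, it has not been established what the method converges to,
or whether the large mixing survives outside the chosen window.

In this letter we answer both questions by solving the problem with thresholds exactly. The
solution is Eq.~(\ref{sol}) below, and gives the mixing parameters as the one-dimensional
integrals in Eq.~(\ref{main}). We find all other solutions, identify the property that singles
this one out, and prove that the inverse matrix method converges to it. We then derive a lower
bound on the mixing that holds for every value of the regularization parameter, and fix the sign
of $|q/p|-1$. The framework, the thresholds and the input are those of \cite{LUXY,Li}. The idea
of a scaling limit is due to \cite{Li2}, where the solution for heavy quark decay widths was
approximated by a single Bessel function fitted to the threshold condition. Here that condition
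is satisfied identically, and nothing is fitted to the input.

Consider the combination
\begin{equation}
X(s)\equiv\frac{2M_{12}(s)-i\Gamma_{12}(s)}{\Gamma_D}=\sum_{i,j}\lambda_i\lambda_jX_{ij}(s),
\qquad X_{ij}=x_{ij}-iy_{ij},
\end{equation}
where $\Gamma_D$ is the measured total width, $\lambda_i=V_{ci}V_{ui}^*$, and $i,j=d,s,b$ label
the internal quarks. In the CP-conserving case $X=x-iy$. For massless $d$ and $s$ quarks and
$s\ll m_W^2$, Eqs.~(6) and (7) of \cite{Li} give the same input for the three light channels,
\begin{equation}
y^{\rm box}(s)=c\,s^{3/2},\qquad c=\frac{G_F^2f_D^2B_D}{8\pi\Gamma_D}.
\label{input}
\end{equation}
As in \cite{Li}, the decay constant $f_D$ and the bag parameter $B_D$ are held constant. The
hadronic functions $y_{dd}$, $y_{ds}$ and $y_{ss}$ vanish below $s=\mu_1^2$, $\mu_2^2$ and
$\mu_3^2$, respectively, with
\begin{equation}
\mu_1=2m_\pi,\qquad \mu_2=m_\pi+m_K,\qquad \mu_3=2m_K .
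\end{equation}
The channels with $b$ quarks are kept at their perturbative values. In terms of
$\Delta_{ij}=X_{ij}-X_{ij}^{\rm box}$, the relation $\lambda_d+\lambda_s+\lambda_b=0$ gives
\begin{equation}
X=X^{\rm box}+\lambda_s^2(\Delta_{ss}-2\Delta_{ds}+\Delta_{dd})
+2\lambda_s\lambda_b(\Delta_{dd}-\Delta_{ds})+\lambda_b^2\Delta_{dd}.
\label{ckm}
\end{equation}

We first study one channel with threshold $\mu^2$, and drop its indices. The function $\Delta(s)$
is analytic off the cut $s\ge0$ and real for $s<0$, and we take it to be continuous up to either
side of the cut. The vanishing of $y$ below the threshold means
\begin{equation}
{\rm Im}\,\Delta(s+i0)=c\,s^{3/2},\qquad 0<s<\mu^2 .
\label{gap}
\end{equation}
One cannot demand $\Delta=0$ on an interval of large $s$, since $\Delta$ would then vanish
identically, in conflict with Eq.~(\ref{gap}). The accuracy of the matching must therefore be
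specified. We require
\begin{equation}
|\Delta(s)|\le C\,e^{-\kappa\,{\rm Im}\sqrt s}
\label{dual}
\end{equation}
for some constant $C$ and a length $\kappa>0$, where square roots have nonnegative imaginary
parts. This is the familiar form of duality violation from singularities at a finite distance
\cite{CDSU}. It makes $\Delta$ decrease faster than any power along every ray except the cut.
The integral over a large circle then drops out of Cauchy's formula, leaving the unsubtracted
dispersion relation
\begin{equation}
\Delta(s)=\frac1\pi\lim_{R\to\infty}\int_0^R ds'\,\frac{y(s')-y^{\rm box}(s')}{s-s'} .
\label{dis}
\end{equation}
A function with the above properties will be called a solution.

We claim that
\begin{equation}
\Delta_\kappa(s)=\frac{3c}{2\kappa}\int_0^{\mu^2}d\sigma\,
I_0(\kappa\sqrt\sigma)\,e^{i\kappa\sqrt{s-\sigma}}
\label{sol}
\end{equation}
is a solution, $I_\nu$ being the modified Bessel function. Analyticity, continuity and reality are
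evident. The identity $({\rm Im}\sqrt z)^2=(|z|-{\rm Re}\,z)/2$ implies
\begin{equation}
{\rm Im}\sqrt s\le{\rm Im}\sqrt{s-\sigma}\le{\rm Im}\sqrt s+\sqrt\sigma ,
\label{root}
\end{equation}
so Eq.~(\ref{dual}) holds. To check Eq.~(\ref{gap}), note that the Laplace transforms of
$I_0(\kappa\sqrt t)$ and $\sin(\kappa\sqrt t)$ are $p^{-1}e^{\kappa^2/4p}$ and
$(\kappa\sqrt\pi/2)p^{-3/2}e^{-\kappa^2/4p}$. The exponentials cancel in the product, which yields
a case of Sonine's finite integral \cite{Watson},
\begin{equation}
\frac{3}{2\kappa}\int_0^s d\sigma\,I_0(\kappa\sqrt\sigma)\sin(\kappa\sqrt{s-\sigma})=s^{3/2}.
\label{sonine}
\end{equation}
For $0<s<\mu^2$ only the range $\sigma<s$ contributes to the imaginary part of Eq.~(\ref{sol}),
and Eq.~(\ref{gap}) follows. Above the threshold, Eq.~(\ref{sonine}) turns
$y^{\rm box}-{\rm Im}\,\Delta_\kappa$ into
\begin{equation}
y_\kappa(s)=\frac{3c}{2\kappa}\int_{\mu^2}^s d\sigma\,
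I_0(\kappa\sqrt\sigma)\sin(\kappa\sqrt{s-\sigma}).
\label{ysol}
\end{equation}
In terms of $k=\sqrt{s-\mu^2}$, it starts like $cI_0(\kappa\mu)k^3$, which is the threshold
behavior adopted in \cite{Li}.

On the cut, $\Delta_\kappa$ oscillates with a bounded amplitude, so it is of order $s^{-3/2}$
relative to the input. A faster approach to perturbation theory is obtained by averaging
Eq.~(\ref{sol}) over a narrow range of $\kappa$ with a smooth, compactly supported weight. The
average obeys Eq.~(\ref{gap}), and decreases faster than any power on the cut as well. It tends
to Eq.~(\ref{sol}) at fixed $s$ as the range shrinks.

All other solutions can now be listed. The difference of two solutions has no discontinuity below
$s=\mu^2$, so it is analytic in the upper half of the $k$ plane. By Eq.~(\ref{root}), the
condition (\ref{dual}) is equivalent to the same bound with $k$ in place of $\sqrt s$. Hence the
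solutions are precisely
\begin{equation}
\Delta=\Delta_\kappa+e^{i\kappa k}h(k),
\label{all}
\end{equation}
where $h$ is bounded and analytic for ${\rm Im}\,k>0$, continuous up to the real axis, and real on
the imaginary axis. Let $w(s)$ be entire, with
$|w(s)|\le C'e^{\kappa\,{\rm Im}\sqrt s}/(\mu^2+|s|)^2$. Integrating $(\Delta-\Delta_\kappa)w$
around the cut and closing the contour at infinity, we get
\begin{equation}
\int_{\mu^2}^\infty ds\,w(s)\,[y(s)-y_\kappa(s)]=0 .
\label{window}
\end{equation}
An example is the nonnegative window $w=\sin^4[\kappa(k-k_0)/4]/(k-k_0)^4+(k\to-k)$, with any
real $k_0$. That is, every solution agrees with $y_\kappa$ when viewed with a resolution of order
$1/\kappa$ in $k$.

The input leaves finer structure free. For $h=k^4(u_0-iu_1k)/(\mu-ik)^6$, the real constants $u_0$
and $u_1$ shift $x$ and $y$ at the physical mass by arbitrary amounts, without changing the
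threshold behavior. Any prediction at a fixed mass, including those of \cite{LUXY,Li}, thus
involves a selection among solutions. The natural one is to add no structure that the input cannot
resolve. We call a solution band-limited, if $y$ extends to an odd entire function of $k$ of
exponential type at most $\kappa$. \emph{Equation~(\ref{sol}) is the only band-limited solution
with $y=O(k^3)$ at the threshold.}

To see that it is band-limited, write Eq.~(\ref{ysol}) as
\begin{equation}
y_\kappa=\frac{3ck^2}{2\kappa}\int_0^1d\tau\,
I_0\big(\kappa\sqrt{\mu^2+\tau k^2}\big)\sin\big(\kappa k\sqrt{1-\tau}\big).
\end{equation}
The integrand is odd and entire in $k$, and its modulus is at most
$\exp[\kappa(\mu+\sqrt\tau\,|{\rm Re}\,k|+\sqrt{1-\tau}\,|{\rm Im}\,k|)]\le e^{\kappa(\mu+|k|)}$.
For any other band-limited solution, the difference $y-y_\kappa=-{\rm Im}[e^{i\kappa k}h(k)]$ is
bounded on the real $k$ axis. Its Fourier transform is supported in $[-\kappa,\kappa]$ by the
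Paley-Wiener-Schwartz theorem. The transform also vanishes in $(-\kappa,\kappa)$, because a bounded
analytic function in the upper half plane contains only nonnegative frequencies. A bounded odd
function with the sole frequencies $\pm\kappa$ has the form $(b/\kappa)\sin\kappa k$.
Equation~(\ref{dis}) then gives
\begin{equation}
\Delta=\Delta_\kappa-\frac b\kappa\,e^{i\kappa k},
\label{slope}
\end{equation}
where $b=dy/dk$ at the threshold. The condition $y=O(k^3)$ sets $b=0$, which completes the proof.

Next we show that the inverse matrix method makes the same selection. Introduce the transition
scale $\Lambda$ of \cite{Li}, the variables $v=(s-\mu^2)/\Lambda$ and $\epsilon=\mu^2/\Lambda$,
and the Laguerre functions
\begin{equation}
\psi_n^\alpha(v)=\theta(v)\frac{n!\,v^\alpha e^{-v}L_n^{(\alpha)}(v)}{\Gamma(n+\alpha+1)},
\qquad \int_0^\infty dv\,e^{-pv}\psi_n^\alpha(v)=\frac{p^n}{(1+p)^{n+\alpha+1}} .
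\label{lag}
\end{equation}
Standard properties of the Laguerre polynomials are taken from \cite{Szego}. The approximation of
\cite{Li} with $N$ polynomials is
\begin{equation}
y_N-y^{\rm box}=P_Ng-g,\qquad P_Ng=\sum_{n<N}g_n\psi_n^{3/2},\qquad
g_n=\int_{-\epsilon}^\infty dv\,g\,L_n^{(3/2)},
\label{imm}
\end{equation}
where $g=y^{\rm box}$ for $-\epsilon<v<0$ and $g=y^{\rm box}e^{-v^2}$ for $v>0$. Indeed, $P_Ng$ has
the same first $N$ moments as $g$ by orthogonality, which is the matrix equation solved in
\cite{Li}. Let $\Delta^{(N)}$ be the dispersive integral (\ref{dis}) of Eq.~(\ref{imm}). We will
prove that, for every $s>\mu^2$,
\begin{equation}
\Delta^{(N)}(s+i0)\to\Delta_\kappa(s+i0)\qquad
{\rm as}\quad N,\Lambda\to\infty,\quad 2\sqrt{N/\Lambda}\to\kappa .
\label{conv}
\end{equation}
This covers both $x$ and $y$.

We need two facts about the dispersive integrals of the Laguerre functions. Equation~(\ref{lag})
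gives, for ${\rm Im}\,v\ge0$,
\begin{equation}
Q_n^\alpha(v)\equiv\int_0^\infty\frac{dv'\,\psi_n^\alpha(v')}{v'-v-i0}
=\int dp\,\frac{e^{pv}p^n}{(1+p)^{n+\alpha+1}},
\end{equation}
where the contour from $0$ to $i\infty$ has been deformed to run from $0$ to $N$ and then to
$N+i\infty$. On it $|e^{pv}|\le e^{N|v|}$, which stays bounded in our limit. For $\alpha=3/2$ the
horizontal part is bounded by a constant times the beta function $B(n+1,3/2)$, and the vertical
part is $O(N^{-3/2})$. For $\alpha=1/2$ and $n=N$ we substitute $p=NP$. The integrand of
$\sqrt N Q_N^{1/2}$ is then dominated by a constant times $\min(|P|^{-1/2},|P|^{-3/2})$. We obtain
\begin{equation}
Q_n^{3/2}(v)=O\big(\min(n+1,N)^{-3/2}\big),\qquad
\sqrt N\,Q_N^{1/2}(z/N)\to\int\frac{dP}{P^{3/2}}\,e^{Pz-1/P}=\sqrt\pi\,e^{2i\sqrt z},
\label{Q}
\end{equation}
uniformly for bounded $Nv$ and $z$.

Consider first $g^{(0)}=y^{\rm box}e^{-s/\Lambda}$ in place of $g$. The addition formula
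$L_n^{(3/2)}(u-\epsilon)=\sum_jL_j^{(3/2)}(u)L_{n-j}^{(-1)}(-\epsilon)$ gives
$g^{(0)}_n=aL_n^{(-1)}(-\epsilon)$, with $a=c\,\Gamma(5/2)\Lambda^{3/2}$. The Laplace transform of
$P_Ng^{(0)}$ with respect to $u=v+\epsilon$ is therefore
\begin{equation}
F(\epsilon)=a\,e^{-p\epsilon}\sum_{n<N}\frac{L_n^{(-1)}(-\epsilon)\,p^n}{(1+p)^{n+5/2}},
\end{equation}
and $F(0)$ is the transform of $g^{(0)}$ itself. Since $L_n^{(-1)}=L_n-L_{n-1}$ and
$dL_n^{(-1)}(-\epsilon)/d\epsilon=L_{n-1}(-\epsilon)$, with $L_{-1}=0$, the derivative telescopes to
$F'(\epsilon)=-ae^{-p\epsilon}L_{N-1}(-\epsilon)p^N/(1+p)^{N+3/2}$. Comparing with
Eq.~(\ref{lag}), we find the exact finite-$N$ formula
\begin{equation}
g^{(0)}-P_Ng^{(0)}=\frac a\Lambda\int_0^{\mu^2}d\sigma\,
L_{N-1}\Big(-\frac\sigma\Lambda\Big)\,\psi_N^{1/2}\Big(\frac{s-\sigma}\Lambda\Big).
\label{finite}
\end{equation}
The corresponding $\Delta^{(N)}$ follows by replacing $\psi_N^{1/2}$ with $Q_N^{1/2}/\pi$. It tends
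to Eq.~(\ref{sol}), because of Eq.~(\ref{Q}) and the uniform limit
$L_{N-1}(-\sigma/\Lambda)\to I_0(\kappa\sqrt\sigma)$.

As $e^\epsilon\to1$, it remains to show that
$g-e^\epsilon g^{(0)}=c\Lambda^{3/2}(v+\epsilon)^{3/2}e^{-v}\chi(v)$ does not contribute. Here
$\chi=e^{v-v^2}-1$ for $v>0$ and $\chi=e^v-1$ for $v<0$, so $\chi$ is bounded and $\chi=O(|v|)$.
For $v>0$ write $(v+\epsilon)^{3/2}=v^{3/2}+\frac32\epsilon v^{1/2}+\eta(v)$, with
$0\le\eta\le\frac38\epsilon^2v^{-1/2}$. There are three pieces.
\begin{itemize}
\item[(i)] The first two terms give $c\Lambda^{3/2}v^{3/2}e^{-v}$ times
$\chi+\frac32\epsilon\chi/v$, which is smooth on $[0,\infty)$ with bounded derivatives. Repeated
integration by parts with the Laguerre differential operator yields
$g_n=\Lambda^{3/2}O(n^{-m})$ for every $m$. By completeness the contribution to $\Delta^{(N)}$ is
$\sum_{n\ge N}g_nQ_n^{3/2}/\pi$, which tends to zero.
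\item[(ii)] The term with $\eta$ is $O(\Lambda^{-1/2}v^{1/2}e^{-v})$. The Cauchy-Schwarz inequality
gives $g_n=O(\Lambda^{-1/2}(n+1)^{3/4})$, so that
$\sum_{n<N}|g_nQ_n^{3/2}|=O(\Lambda^{-1/4})$.
\item[(iii)] On $-\epsilon<v<0$ the function is $O(1/\Lambda)$, and
$0<L_n^{(3/2)}(v)\le L_n^{(3/2)}(0)e^{n\epsilon}$. Hence $g_n=O(\Lambda^{-2}(n+1)^{3/2})$ for
$n<N$, and $\sum_{n<N}|g_nQ_n^{3/2}|=O(1/\Lambda)$.
\end{itemize}
The dispersive integrals of the pieces (ii) and (iii) themselves also tend to zero. As functions
of $s'$, they are bounded by a constant times $(\mu^2+s')^{-1/2}$ and vanish pointwise in the
limit. Near $s'=s$ they vanish uniformly, together with their derivatives. This proves
Eq.~(\ref{conv}). The two parameters $N$ and $\Lambda$ of the method thus survive only through the
length $\kappa$ in Eq.~(\ref{dual}).

We now combine the three channels with a common $\kappa$, so that SU(3) is broken by the thresholds
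alone. Dropping the tiny $X^{\rm box}$ and the $\lambda_b^2$ term in Eq.~(\ref{ckm}), we arrive at
\begin{equation}
X(m_D^2)=c\left[\lambda_s^2(J_2-J_1)-2\lambda_s\lambda_bJ_1\right],\qquad
J_l=\frac{3}{2\kappa}\int_{\mu_l^2}^{\mu_{l+1}^2}d\sigma\,
I_0(\kappa\sqrt\sigma)\,e^{i\kappa\sqrt{m_D^2-\sigma}} .
\label{main}
\end{equation}
In the CP-conserving case $x-iy=c\lambda_s^2(J_2-J_1)$, up to a relative correction of order
$\lambda_b/\lambda_s$. This is a second difference over the equally spaced points $\mu_l$, so it is
of second order in $m_K-m_\pi$, as required by the SU(3) analysis of \cite{Falk1}. We use
$m_\pi=0.140$ GeV and $m_K=0.494$ GeV, together with the inputs of \cite{Li}: $m_D=1.865$ GeV,
$f_D=0.213$ GeV, $\Gamma_D=1.60\times10^{-12}$ GeV and $|\lambda_s|^2=0.0480$. They give
$c|\lambda_s|^2=0.737\%\,B_D$ GeV$^{-3}$.

The GIM cancellation cannot be restored in Eq.~(\ref{main}) by any choice of $\kappa$:
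\begin{equation}
\sqrt{x^2+y^2}>0.30\%\,B_D\qquad\mbox{for all }\kappa>0 .
\label{bound}
\end{equation}
We prove this in GeV units, starting with $\kappa\le10$. The root $\sqrt{m_D^2-\sigma}$ in $J_2$
stays within $0.0861$ of the midpoint of its range. Projecting $J_2$ on the phase at that midpoint
loses at most the factor $\cos(0.0861\kappa)\ge C_\kappa\equiv1-0.00371\kappa^2$, where
$C_\kappa\ge0.629$. We bound $|J_1|$ by dropping its phase, and expand $I_0$, to get
\begin{equation}
|J_2-J_1|\ge\frac3{2\kappa}\sum_{n\ge0}\frac{(\kappa^2/4)^n}{n!\,(n+1)!}
\left(C_\kappa\ell_{2,n}-\ell_{1,n}\right),\qquad
\ell_{l,n}=\mu_{l+1}^{2n+2}-\mu_l^{2n+2}.
\end{equation}
The pairs $(\ell_{1,n},\ell_{2,n})$ for $n=0,1,2$ are $(0.3236,0.5742)$, $(0.1554,0.7913)$ and
$(0.0645,0.8652)$. The first three terms of the sum thus exceed $0.250-0.0022\kappa^2$,
$0.0794\kappa^2-0.0004\kappa^4$ and $0.002\kappa^4$, respectively. The remaining terms are
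positive, since $\ell_{1,n}/\ell_{2,n}<1/[(\mu_3/\mu_2)^{2n+2}-1]<0.21$ for $n\ge1$. Therefore
\begin{equation}
|J_2-J_1|\ge\frac32\left(\frac{0.250}{\kappa}+0.077\kappa\right)
\ge3\sqrt{0.250\times0.077}>0.416,
\end{equation}
which gives Eq.~(\ref{bound}).

For $\kappa>10$ we continue $e^{-i\kappa k}\Delta_\kappa$ to the $k$ plane cut along
$[-i\mu,i\mu]$, using the branch $\sqrt{s-\sigma}\sim k$. It tends to
$3c\mu I_1(\kappa\mu)/\kappa^2$ at infinity. By Eq.~(\ref{sonine}), its discontinuity at $k=it$ is
$2ic(\mu^2-t^2)^{3/2}e^{\kappa t}$. Cauchy's formula gives
\begin{equation}
e^{-i\kappa k}\Delta_\kappa=\frac{3c\mu I_1(\kappa\mu)}{\kappa^2}
+\frac{ic}\pi\int_{-\mu}^\mu dt\,\frac{(\mu^2-t^2)^{3/2}e^{\kappa t}}{k-it}.
\end{equation}
Taking the imaginary part at $k>0$ and using $k^2+t^2\le s$, we find
$|\Delta_\kappa|\ge3ck\mu^2I_2(\kappa\mu)/(s\kappa^2)$. Equation~(\ref{sol}) directly gives
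$|\Delta_\kappa|\le3c\mu I_1(\kappa\mu)/\kappa^2$. We apply the former bound to the $ss$ channel
and the latter to the other two:
\begin{equation}
|J_2-J_1|\ge\frac3{\kappa^2}\left[0.44\,I_2(\kappa\mu_3)-1.55\,I_1(\kappa\mu_2)\right].
\end{equation}
The right hand side exceeds $22$ at $\kappa=10$. It grows thereafter, because
$I_2(\kappa\mu_3)/\kappa^2$ and $I_2(\kappa\mu_3)/I_1(\kappa\mu_2)$ both increase with $\kappa$.
This completes the proof of Eq.~(\ref{bound}). It also shows that $\kappa>10$ GeV$^{-1}$ gives a
mixing above $16\%\,B_D$, and is excluded by the data.

\begin{table}
\caption{\label{tab}Values of Eqs.~(\ref{main}) and (\ref{cp}) for $B_D=1$. They follow by hand
from the three-point Gauss rule for $J_{1,2}$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\kappa$ (GeV$^{-1}$) & 1.5 & 2.5 & 3.16 & 3.29 & 4.0\\ \hline
$x$ (\%) & $-0.24$ & $-0.28$ & 0.21 & 0.34 & 0.85\\
$y$ (\%) & $-0.24$ & 0.32 & 0.52 & 0.50 & $-0.18$\\
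$\sqrt{x^2+y^2}$ (\%) & 0.34 & 0.43 & 0.56 & 0.60 & 0.86\\
$10^4\,(|q/p|-1)$ & $-3.6$ & $-2.9$ & $-2.4$ & $-2.3$ & $-1.9$
\end{tabular}
\end{ruledtabular}
\end{table}

As $\kappa$ varies, the point $(x,y)$ moves along a spiral, sampled in Table~\ref{tab}. The entry at
$\kappa=1.5$ GeV$^{-1}$ shows that the constant in Eq.~(\ref{bound}) cannot be raised to $0.35\%$.
The radius of the spiral changes slowly, while its angle changes quickly. The magnitude of the
mixing is therefore a robust outcome of the method, whereas $x$ and $y$ separately are not. The
choices $N=10$ to $16$ at $\Lambda=5$ GeV$^2$ in \cite{Li} correspond to $\kappa=2.8$ to $3.6$
GeV$^{-1}$. The result of \cite{Li} lies on the spiral at $\kappa=3.16$ GeV$^{-1}$, although it was
obtained with finite, channel-dependent $N$ and with massive quarks.

The ratio $x/y$ does not depend on $f_D$ or $B_D$. Its measured value from Eq.~(\ref{data}) fixes
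$\kappa$ on the first turn of the spiral,
\begin{equation}
\kappa=(3.29\pm0.03)\;{\rm GeV}^{-1},\qquad
J_1=(0.243-0.097i)\;{\rm GeV}^3,\qquad J_2=(0.700-0.770i)\;{\rm GeV}^3,
\label{fit}
\end{equation}
where the error is experimental only. This length, $0.65$ fm, is of a natural size, being close to
the diameter of a typical instanton \cite{Shuryak}. The magnitude is then an output,
$\sqrt{x^2+y^2}=0.60\%\,B_D$. For $B_D=1$ it falls $20\%$ short of the measured $0.75\%$. Both
central values in Eq.~(\ref{data}) are reproduced if the leading-order input is rescaled by $1.25$.

CP violation requires no further parameter. We have
$(q/p)^2=(2M_{12}^*-i\Gamma_{12}^*)/(2M_{12}-i\Gamma_{12})$, whose numerator follows from
Eq.~(\ref{main}) by conjugating the factors $\lambda_i$ only. The phases $\phi_2^M$ and
$\phi_2^\Gamma$ are those of $M_{12}$ and $\Gamma_{12}$ relative to $(\lambda_s-\lambda_d)^2$
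\cite{KS}. To first order in $\lambda_b/\lambda_s$, with
$\xi={\rm Im}(\lambda_b/\lambda_s)\approx6.4\times10^{-4}$,
\begin{equation}
\left|\frac qp\right|-1=-2\xi\,\frac{{\rm Im}(J_1J_2^*)}{|J_2-J_1|^2},\qquad
\phi_2^M=-\xi\,\frac{{\rm Re}(J_2+J_1)}{{\rm Re}(J_2-J_1)},\qquad
\phi_2^\Gamma=-\xi\,\frac{{\rm Im}(J_2+J_1)}{{\rm Im}(J_2-J_1)},
\label{cp}
\end{equation}
where the last two expressions hold away from the zeros of $x$ and $y$. The normalization $c$ has
canceled. The quantity ${\rm Im}(J_1J_2^*)$ is an integral of
$\sin[\kappa(\sqrt{m_D^2-\sigma}-\sqrt{m_D^2-\sigma'})]$ with a positive weight, and the difference
of the two roots lies between $0$ and $0.263$ GeV. Hence Eq.~(\ref{cp}) gives $|q/p|<1$ for all
$\kappa<11.9$ GeV$^{-1}$, which covers the whole range not excluded above. This sign is opposite to
that found in \cite{LUXY}. Equation~(\ref{fit}) leads to
\begin{equation}
|q/p|-1=-2.3\times10^{-4},\qquad \phi_2^M=-1.3\;{\rm mrad},\qquad
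\phi_2^\Gamma=-0.8\;{\rm mrad}.
\label{pred}
\end{equation}
The phases are of the order of the $U$-spin estimate \cite{KS}, and agree with the data
$\phi_2^M=4^{+11}_{-10}$ mrad and $\phi_2^\Gamma=19^{+23}_{-24}$ mrad \cite{LHCb}.

The dependence on the input can be examined analytically. For an input $s^\nu$ with $\nu>1/2$, the
Laplace argument behind Eq.~(\ref{sonine}) gives a solution in which
$3I_0(\kappa\sqrt\sigma)/(2\kappa)$ is replaced by
\begin{equation}
\frac{2\Gamma(\nu+1)}{\sqrt\pi\,\kappa}\left(\frac{2\sqrt\sigma}{\kappa}\right)^{\nu-3/2}
I_{\nu-3/2}(\kappa\sqrt\sigma).
\end{equation}
For $\nu=1/2$ a term $\delta(\sigma)/\kappa$ is added. The leading quark mass correction to
Eq.~(\ref{input}) is $-\frac43c(m_i^2+m_j^2)s^{1/2}$. It changes $J_2-J_1$ by at most
$8m_s^2[I_0(\kappa\mu_3)-I_0(\kappa\mu_2)]/(3\kappa)$, which is $3\%$ for $m_s=93$ MeV at the
$\kappa$ of Eq.~(\ref{fit}). An $S$-wave threshold is included through Eq.~(\ref{slope}). Naive
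factorization for $K^+K^-$ with a unit form factor suggests $b\approx9c\,m_K^2f_K^2/(16f_D^2)$,
again a $3\%$ effect. The omitted box term shifts $J_1$ by an amount of order
$m_s^2m_D\approx0.02$ GeV$^3$, from which we estimate corrections of up to about $20\%$ in
Eq.~(\ref{pred}). The mass dependence of $f_D$ matters more. Holding $f_D^2m_D$ constant as in
\cite{LUXY} means $\nu=1$. With the same $\kappa$ and the same input at $s=m_D^2$, this raises the
magnitude from $0.60\%$ to about $1.0\%$. The measured value lies between the two.

We have obtained the exact solution of the dispersive problem for the $D$ meson mixing, and shown
that it is the limit of the inverse matrix method. The large mixing, found earlier for selected fit
parameters or within a stability window, follows from the pion and kaon thresholds for every value
of the regularization parameter. These results do not amount to a calculation from first
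principles in QCD. Equations~(\ref{bound}) and (\ref{pred}) apply to the band-limited solution with
the leading-order input and a common $\kappa$, and the value of $\kappa$ in Eq.~(\ref{fit}) is
taken from the data. What the input cannot determine is exactly the function $h$ in
Eq.~(\ref{all}), which would describe, for example, narrow resonances near the $D$ meson mass.
Constraints on it must come from exclusive data or lattice QCD.

\end{document}
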